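\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dens}{dens}
\numberwithin{equation}{section}

\begin{document}
\title{Few operators on $C_0(L^n,X)$ in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a non-metrizable scattered locally compact space $L$ for which every operator $C_0(L^n,X)\to C_0(L^m,Y)$, with $X$ separable and $Y$ arbitrary, has a unique normal form. This removes the $\clubsuit$-principle from Candido's theorems on $C_0(\alpha\times L)$ and $C_0(L\times L)$, and extends them to all finite powers and to vector-valued functions. Analogous spaces exist for $X$ of any prescribed density. For separable $X$ we also determine all complemented subspaces of $C_0(L^n,X)$.
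\end{abstract}

\maketitle

\section{Basic terminology and notation}

Topological spaces are Hausdorff, Banach spaces are real, and operators are bounded and linear. We write $X\sim Y$ for isomorphic Banach spaces and $\dens X$ for the density character of $X$. We put $[n]=\{1,\dots,n\}$ and $[0]=\emptyset$, and $\Sym_n$ is the group of permutations of $[n]$. Ordinals carry the order topology, and $\omega^\omega$ always means the countable ordinal space $[0,\omega^\omega)$.

Let $L$ be locally compact, with one-point compactification $K=L\cup\{\infty\}$. The space of continuous functions from $L$ to $X$ that vanish at infinity, with the supremum norm, is $C_0(L,X)=C_0(L)\widehat\otimes_\varepsilon X$. We freely identify $C_0(L_1\times L_2,X)$ with $C_0(L_1,C_0(L_2,X))$. For open $U\subseteq L$, we regard $C_0(U,X)$ as the subspace of functions vanishing off $U$.

For a finite set $I$, the points of $L^I$ are maps $I\to L$. Thus $L^\emptyset=L^0$ is a singleton and $C_0(L^0,X)=X$. Members of $C_0(L^I,X)$ are extended by zero to continuous functions on $K^I$. If $f\in C_0(L^n,X)$, $I\subseteq[n]$ and $s\in L^I$, then $f(s,\cdot)\in C_0(L^{[n]\setminus I},X)$ is obtained by fixing the coordinates in $I$. For $t\in L$, the constant tuple in $L^I$ with value $t$ is $t_I$. A \emph{disjoint family} is a set of injective tuples of the same finite length whose ranges are pairwise disjoint.

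The Cantor--Bendixson derivatives of a scattered space $L$ are denoted by $L^{(\xi)}$. A point has \emph{rank} $\xi$ if it lies in $L^{(\xi)}\setminus L^{(\xi+1)}$, and the \emph{height} of $L$ is the least $\xi$ with $L^{(\xi)}=\emptyset$. Radon measures on a scattered locally compact space are atomic, so $C_0(L,X)^*=\ell_1(L,X^*)$ for such $L$.

When an infinite cardinal $\mu$ has been fixed, a set is \emph{small} if its cardinality is at most $\mu$, and \emph{large} otherwise. An operator $S$ with values in $C_0(L^I,Y)$ is \emph{small} if there is a small set $C\subseteq L$ such that all functions in the range of $S$ vanish off $C^I$. For $I=\emptyset$ this is no restriction.

Finally, $\mu$ is a \emph{strong limit} if $2^\theta<\mu$ for all cardinals $\theta<\mu$. The strong limits of countable cofinality include $\omega$ and are unbounded in the class of cardinals. They satisfy $\mu^{\aleph_0}=2^\mu$, see \cite[Chapter 5]{Jech}.

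\section{Introduction}

The following question is the starting point of this paper.

\begin{question}
Is there, in ZFC, a non-metrizable scattered locally compact space $L$ such that the spaces $C_0(L^n,X)$ carry only the obvious operators?
\end{question}

Banach spaces with few operators have a long history. Shelah \cite{Shelah} used $\diamondsuit$ to obtain a nonseparable space on which each operator is a multiple of the identity plus an operator with separable range. Gowers and Maurey \cite{GM} found a space on which the remainder is strictly singular, and Argyros and Haydon \cite{AH} one on which it is compact.

If $L$ is infinite and scattered, then $C_0(L)$ has a complemented copy of $c_0$, and separable range is the natural condition on the remainder. Such examples were constructed by Koszmider \cite{Kos} under the continuum hypothesis or Martin's Axiom, by Koszmider and Zieli\'nski \cite{KZ} under Ostaszewski's $\clubsuit$, and by Koszmider and Laustsen \cite{KL} in ZFC.

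Products were studied by Candido, under $\clubsuit$. Every operator $R:X\to Y$ induces an operator $R_L:C_0(L,X)\to C_0(L,Y)$ by $R_Lf=R\circ f$. The main theorem of \cite{C1} gives a non-metrizable scattered $L$ such that, for countable ordinals $\alpha$ and $\beta$, each operator $C_0(\alpha\times L)\to C_0(\beta\times L)$ is uniquely of the form $R_L+S$, where $R:C_0(\alpha)\to C_0(\beta)$ and $S$ has separable range. In \cite{C2} he constructed a space $L$ for which each operator on $C_0(L\times L)$ is a sum of nine explicit terms.

All our theorems are proved in ZFC. The first contains the main theorem of \cite{C1} as the case $X=C_0(\alpha)$, $Y=C_0(\beta)$.

\begin{theorem}\label{main1}
There is a non-metrizable scattered locally compact space $L$ with the following property. If $X$ is a separable Banach space and $Y$ is any Banach space, then every operator $T:C_0(L,X)\to C_0(L,Y)$ can be written uniquely as $T=R_L+S$, where $R:X\to Y$ is an operator and all functions in the range of $S$ vanish off one countable set. For separable $Y$, the condition on $S$ says exactly that $S$ has separable range.
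\end{theorem}

On powers of $L$ one can also permute variables and restrict to diagonals. These operations are encoded by partial maps. Let $\Sigma(n,m)$ be the set of all maps $\sigma$ from a subset of $[n]$ into $[m]$, and put
\[D_\sigma=[n]\setminus\dom\sigma,\qquad E_\sigma=[m]\setminus\ran\sigma.\]
An operator $S:C_0(L^{D_\sigma},X)\to C_0(L^{E_\sigma},Y)$ induces an operator $[\sigma,S]$ from $C_0(L^n,X)$ to $C_0(L^m,Y)$ by
\begin{equation}\label{induced}
([\sigma,S]f)(t)=S\bigl(f(t\circ\sigma,\cdot)\bigr)(t|_{E_\sigma}),\qquad t\in L^m.
\end{equation}
Our main result says that, for a suitable $L$, the terms with small $S$ account for all operators. It also allows $X$ to have any prescribed density.

\begin{theorem}\label{main2}
Let $\mu$ be a strong limit cardinal of countable cofinality, for instance $\mu=\omega$. There is a non-metrizable, locally countable, scattered locally compact space $L$, of height $\omega$ and cardinality $2^\mu$, with the following property. For all $n,m\ge0$ and all Banach spaces $X,Y$ with $\dens X\le\mu$, every operator $T:C_0(L^n,X)\to C_0(L^m,Y)$ has a unique representation
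\[T=\sum_{\sigma\in\Sigma(n,m)}[\sigma,S_\sigma]\]
in which all the operators $S_\sigma:C_0(L^{D_\sigma},X)\to C_0(L^{E_\sigma},Y)$ are small.
\end{theorem}

Theorem \ref{main1} is the case $\mu=\omega$, $n=m=1$. The case $\mu=\omega$, $n=m=2$, $X=Y=\R$ is the nine-term decomposition of \cite{C2}. Larger values of $\mu$ cover $C_0(\alpha\times L^n)$ for uncountable ordinals $\alpha$. We will see that the hypothesis $\dens X\le\mu$ cannot be relaxed to $\dens X\le\mu^+$, and that $2^\mu$ is the largest possible cardinality of $L$. The spaces of \cite{C1,C2} have cardinality $\omega_1$, whereas under Martin's Maximum no space of that cardinality satisfies Theorem \ref{main1}.

Let $K=L\cup\{\infty\}$, with $L$ as in Theorem \ref{main2}.

\begin{corollary}\label{main3}
For nonzero Banach spaces $X,Y$ of density at most $\mu$,
\[C(K^n,X)\sim C(K^m,Y)\iff n=m\text{ and }X\sim Y.\]
In particular, if $M_1,M_2$ are nonempty compact spaces of weight at most $\mu$, then $C(M_1\times K^n)\sim C(M_2\times K^m)$ if and only if $n=m$ and $C(M_1)\sim C(M_2)$.
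\end{corollary}

The complemented subspaces of $C_0(L^n,X)$ are built from symmetry classes of functions. For a partition $\lambda$ of $k$, written $\lambda\vdash k$, let $\varrho_\lambda:\Sym_k\to GL(d_\lambda,\R)$ be the corresponding irreducible representation. For a Banach space $A$ put
\[C_\lambda(L,A)=\{f\in C_0(L^k,A^{d_\lambda}): f(t)=\varrho_\lambda(\pi)f(t\circ\pi)\text{ for all }t,\ \pi\}.\]
For $k=0$ this is $A$, and for $k=1$ it is $C_0(L,A)$. For $k=2$ we get the symmetric and the antisymmetric functions.

\begin{theorem}\label{main4}
For $\mu=\omega$, the space $L$ in Theorem \ref{main2} can be chosen so that the following holds for every $n\ge0$ and every separable $X$. A Banach space is isomorphic to a complemented subspace of $C_0(L^n,X)$ if and only if it is isomorphic to
\[\bigoplus_{k=0}^n\ \bigoplus_{\lambda\vdash k}C_\lambda(L,A_\lambda),\]
where $A_\lambda$ is complemented in $X^{d_\lambda}$ when $k=n$, and in $C_0(\omega^\omega,X)$ when $k<n$.
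\end{theorem}

For $n=1$ and $X=C_0(\alpha)$ this is the classification obtained under $\clubsuit$ in \cite{C1}. The geometry of $C_0(L\times L)$ is studied under $\clubsuit$ in \cite{C2}. By Benyamini's theorem \cite{Ben}, an infinite-dimensional complemented subspace of $C_0(\omega^\omega)$ is isomorphic to $c_0$ or to $C_0(\omega^\omega)$. Hence, for $X=\R$, Theorem \ref{main4} gives an explicit countable list for every $n$.

Several ingredients come from earlier work. The collapsing property of Section \ref{few}, and its use together with $\Delta$-systems of atomic measures, are taken from \cite{KZ,CK,C1,C2}. To obtain this property in ZFC we combine van Douwen's method of refining a metric topology \cite{vD} with the gluing of limit points that goes back to Mr\'owka and is used in \cite{KL}. A related ZFC example is \cite[Example 2.16]{DJP}, discussed in \cite{CK}. Replacing $\omega$ by a strong limit of countable cofinality in such an enumeration is a device familiar from Shelah's constructions of rigid abelian groups.

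We also point out that the part of Theorem \ref{main1} with $Y$ separable can be derived from \cite{KL}. One applies the scalar theorem to countably many operators $g\mapsto\phi\circ T(g\otimes x)$, with $x\in X$ and $\phi\in Y^*$. However, the space of \cite{KL} fails Theorem \ref{main1} for $Y=c_0(\omega_1)$, see Remark \ref{limits}.

Section \ref{space} collects facts valid for all large locally countable spaces. In Section \ref{few} we construct $L$, prove Theorems \ref{main1} and \ref{main2} and Corollary \ref{main3}, and discuss their optimality. Section \ref{geo} is devoted to Theorem \ref{main4}.

\section{The space $C_0(L^n,X)$}\label{space}

Fix an infinite cardinal $\mu$. Let $\mathcal S_\mu$ be the class of large locally compact spaces in which each point has a countable neighborhood. Throughout this section $L\in\mathcal S_\mu$.

Countable compact spaces are metrizable, scattered and zero-dimensional. Hence $L$ is scattered, and each point has a countable local base of countable compact open sets. Compact subsets of $L$ are countable, and every small set lies in a small open set.

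\begin{proposition}\label{smallop}
Let $S$ be an operator with values in $C_0(L^m,Y)$. If its range has density at most $\mu$, then $S$ is small. The converse holds when $\dens Y\le\mu$.
\end{proposition}
\begin{proof}
Each $f\in C_0(L^m,Y)$ vanishes off a $\sigma$-compact set, hence off $C_f^m$ for some countable $C_f\subseteq L$. The union of the sets $C_f$, for $f$ in a small dense subset of the range, witnesses that $S$ is small. Conversely, if $C$ is small and open, then $C^m$ has weight at most $\mu$. So $C_0(C^m,Y)$ has density at most $\mu$ whenever $Y$ does.
\end{proof}

\begin{proposition}\label{welldef}
Formula \eqref{induced} defines an operator from $C_0(L^n,X)$ to $C_0(L^m,Y)$, of norm at most $\|S\|$.
\end{proposition}
\begin{proof}
The map $u\mapsto u\circ\sigma$ is a homeomorphism of $L^{\ran\sigma}$ onto a closed subset of $L^{\dom\sigma}$. Hence $u\mapsto f(u\circ\sigma,\cdot)$ is an element of $C_0(L^{\ran\sigma},C_0(L^{D_\sigma},X))$ of norm at most $\|f\|$. Its composition with $S$ is $[\sigma,S]f$, and belongs to $C_0(L^{\ran\sigma},C_0(L^{E_\sigma},Y))=C_0(L^m,Y)$.
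\end{proof}

\begin{proposition}\label{coeff}
Let $R_I:C_0(L^{[n]\setminus I},X)\to Y$, for $\emptyset\ne I\subseteq[n]$, be operators. Let $Y_0$ be a closed subspace of $Y$ and let $C\subseteq L$ be small. Suppose that
\[\sum_{I\neq\emptyset}R_I(f(t_I,\cdot))\in Y_0\qquad(f\in C_0(L^n,X),\ t\in L\setminus C).\]
Then every $R_I$ takes its values in $Y_0$.
\end{proposition}
\begin{proof}
We use induction on $|I|$. By density it suffices to consider a function $h\in C_0(L^{[n]\setminus I},X)$ vanishing off $V^{[n]\setminus I}$, with $V\subseteq L$ compact. Choose $t\in L\setminus(C\cup V)$ and a compact open neighborhood $U$ of $t$ disjoint from $V$. For $f=\chi_{U^I}\otimes h$ we have $f(t_I,\cdot)=h$, and $f(t_J,\cdot)=0$ unless $J\subseteq I$. Thus
\[R_Ih+\sum_{\emptyset\ne J\subsetneq I}R_J(f(t_J,\cdot))\in Y_0,\]
and the inductive hypothesis gives $R_Ih\in Y_0$.
\end{proof}

An operator with values in $C_0(L^m,Y)$ will be called \emph{marginal} if, for some small $C$, all functions in its range vanish on $(L\setminus C)^m$. For $m=0$ this means that the operator is zero. A \emph{permutation operator} from $C_0(L^n,X)$ to $C_0(L^n,Y)$ is one of the form
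\begin{equation}\label{perm}
(Pf)(t)=\sum_{\pi\in\Sym_n}R_\pi(f(t\circ\pi)),
\end{equation}
where the $R_\pi:X\to Y$ are operators.

\begin{proposition}\label{permop}
If the operator \eqref{perm} is marginal, then all $R_\pi$ are zero. Moreover, if $T-P$ and $T'-P'$ are marginal, where $P,P'$ are permutation operators and $T'T$ is defined, then $P'P$ is a permutation operator and $T'T-P'P$ is marginal.
\end{proposition}
\begin{proof}
For small $C$ there is an injective $t\in(L\setminus C)^n$, and the values $f(t\circ\pi)$ can be prescribed independently. This proves the first assertion. Next,
\begin{equation}\label{product}
(P'Pf)(t)=\sum_{\pi',\pi}R'_{\pi'}R_\pi(f(t\circ\pi'\pi)).
\end{equation}
Finally, $T'T-P'P=(T'-P')T+P'(T-P)$. Both summands are marginal, the second because $(L\setminus C)^n$ is invariant under permutations.
\end{proof}

\section{Few operators on $C_0(L^n,X)$}\label{few}

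From now on $\mu$ is a strong limit of countable cofinality and $\kappa=2^\mu$. For $\mu=\omega$, the next definition is a sequential form of the collapsing property of \cite{C2}.

\begin{definition}\label{collapsed}
A \emph{pattern} of length $k\ge1$ is a map $p:[k]\to\{0,1,\dots,r\}$ whose range contains $[r]$. A space $L\in\mathcal S_\mu$ is \emph{$\mu$-collapsed} if, for every such pattern and every large disjoint family $\mathcal X\subseteq L^k$, there are distinct points $z_1,\dots,z_r\in L$ and distinct tuples $x^j\in\mathcal X$, $j\in\N$, such that, with $z_0=\infty$,
\[\lim_{j\to\infty}x_i^j=z_{p(i)}\quad\text{in }K\qquad(i\in[k]).\]
\end{definition}

Let $\B=\mu^{\N}$ be the countable power of the discrete space $\mu$, with its usual complete metric. It has weight $\mu$ and cardinality $\kappa$. The following lemma will take the place of $\clubsuit$. It is a variant of the perfect set theorem and of Stone's nonseparable version of it \cite{Stone}; compare the principle of van Engelen, Kunen and Miller used in \cite{KL}.

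\begin{lemma}\label{perfect}
Let $Z\subseteq\B^N$ be a large disjoint family and let $A\subseteq\B$ have cardinality less than $\kappa$. Then $\overline Z$ contains an injective tuple with no coordinate in $A$.
\end{lemma}
\begin{proof}
Remove from $Z$ all basic open sets that meet it in a small set. Only a small part of $Z$ is lost, so we may assume that every nonempty relatively open subset of $Z$ is large.

For a finite sequence $s$ in $\mu$, let $\B_s$ be the set of its extensions in $\B$. A \emph{box of level $l$} is a set $\B_{s_1}\times\dots\times\B_{s_N}$ that meets $Z$, where $s_1,\dots,s_N$ are distinct sequences of length $l$. We call these sequences its \emph{stems}. Two boxes of the same level are \emph{apart} if they have no common stem. Each member of $Z$ lies in a box of every sufficiently high level.

We claim that, for each box $B$ and each cardinal $\theta<\mu$, there are $\theta$ pairwise apart boxes inside $B$, of a common level higher than that of $B$. If $\theta$ is finite, take $\theta$ members of $Z\cap B$ and a level that separates all their coordinates. Let $\theta$ be infinite and suppose that the claim fails. At each higher level choose a maximal family of pairwise apart boxes inside $B$. The set $W$ of all stems of the chosen boxes has cardinality at most $\theta$. By maximality, each $z\in Z\cap B$ has a coordinate with infinitely many initial segments in $W$. At most $\theta^{\aleph_0}\le2^\theta<\mu$ points of $\B$ have this property. Since $Z$ is a disjoint family, $Z\cap B$ is small. This contradiction proves the claim.

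Choose cardinals $2\le\theta_0\le\theta_1\le\dots<\mu$ with supremum $\mu$. By the claim there is a tree of boxes in which each box at depth $j$ has $\theta_j$ immediate successors, contained in it and pairwise apart. The intersection along a branch is a single injective tuple in $\overline Z$. Different branches give tuples with disjoint ranges. There are $\prod_j\theta_j=\mu^{\aleph_0}=\kappa$ branches, so one of these tuples avoids $A$.
\end{proof}

\begin{theorem}\label{existence}
There is a $\mu$-collapsed space of cardinality $2^\mu$ in which every point has finite rank.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the set of nonempty finite subsets of $\B$. The points of $L$ will be pairwise disjoint members of $\mathcal F$. For open $O\subseteq\B$ put $\langle O\rangle=\{x\in\mathcal F:x\subseteq O\}$. A sequence $(x^j)$ in $\mathcal F$ \emph{approaches} $w\in\mathcal F$ if, for every open $O\supseteq w$, we have $x^j\subseteq O$ for all but finitely many $j$.

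Consider the pairs $(D,p)$, where $p$ is a pattern of some length $k$ and $D\subseteq\mathcal F^k$ is small. There are $\kappa^\mu=\kappa$ such pairs. List them as $(D_\xi,p_\xi)$, $\xi<\kappa$, so that each occurs $\kappa$ times. We construct increasing families of sets $A_\xi\subseteq\B$ and of spaces $L_\xi\subseteq\mathcal F$, for $\xi\le\kappa$, such that:
\begin{itemize}
\item[(a)] the members of $L_\xi$ are pairwise disjoint subsets of $A_\xi$;
\item[(b)] $A_{\xi+1}\setminus A_\xi$ is finite, and the members of $L_{\xi+1}\setminus L_\xi$ are disjoint from $A_\xi$;
\item[(c)] $L_\eta$ is an open subspace of $L_\xi$ for $\eta<\xi$;
\item[(d)] $L_\xi\cap\langle O\rangle$ is open in $L_\xi$ for every open $O\subseteq\B$;
\item[(e)] each point of $L_\xi$ has a countable compact open neighborhood and has finite rank.
\end{itemize}
By (a) and (d) these spaces are Hausdorff. By (c) the rank of a point does not change at later stages.

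Start with $A_0=L_0=\emptyset$. At limit stages take unions, with the topology generated by the earlier ones. This preserves (a)--(e), and (b) ensures that $|A_\xi|<\kappa$ for $\xi<\kappa$.

Suppose that $L_\xi$ is defined, and write $p=p_\xi:[k]\to\{0,\dots,r\}$. Call $\xi$ \emph{active} if there are distinct tuples $x^j\in D_\xi\cap L_\xi^k$, $j\in\N$, an integer $h$, and pairwise disjoint $w_1,\dots,w_k\in\mathcal F$ such that:
\begin{itemize}
\item all the points $x_i^j$ have rank at most $h$;
\item for each $i$, the set $w_i$ is disjoint from $A_\xi$, and $(x^j_i)_j$ approaches $w_i$.
\end{itemize}
If $\xi$ is not active, choose $a\in\B\setminus A_\xi$, add $a$ to $A_\xi$, and add $\{a\}$ to $L_\xi$ as an isolated point.

If $\xi$ is active, fix such witnesses. For $b\in[r]$ let $z_b=\bigcup\{w_i:p(i)=b\}$, and put
\[L_{\xi+1}=L_\xi\cup\{z_1,\dots,z_r\},\qquad A_{\xi+1}=A_\xi\cup w_1\cup\dots\cup w_k.\]
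By (d) and (e), $x_i^j$ has a countable compact open neighborhood $U_i^j$ in $L_\xi$, each member of which has rank at most $h$ and is contained in the $2^{-j}$-neighborhood of the set $x_i^j\subseteq\B$. Put
\[V_l(z_b)=\{z_b\}\cup\bigcup\{U_i^j:j\ge l,\ p(i)=b\}.\]
Declare a subset of $L_{\xi+1}$ open if its trace on $L_\xi$ is open and, whenever it contains $z_b$, it contains some $V_l(z_b)$.

Conditions (a)--(c) are clear. Let $O\supseteq z_b$ be open. If $p(i)=b$, then $(x_i^j)_j$ approaches $w_i\subseteq z_b$, so $U_i^j\subseteq\langle O\rangle$ for all sufficiently large $j$. This gives (d). Each $V_l(z_b)$ is countable and open. It is compact because every neighborhood of $z_b$ contains all but finitely many of the compact sets $U_i^j$ that constitute it. Also $z_b$ has rank at most $h+1$. This gives (e).

Let $L=L_\kappa$. The stages with $D_\xi=\emptyset$ are not active, so $|L|=\kappa$ and $L\in\mathcal S_\mu$.

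Consider the witnesses fixed at an active stage. If $p(i)\ne0$, then $x_i^j\to z_{p(i)}$ by construction. If $p(i)=0$, then $w_i$ is disjoint from every $y\in L$. Indeed, it misses $A_\xi$ and the sets $z_b$, and it lies in $A_{\xi+1}$, which all later points avoid. Separating $y$ from $w_i$ by open subsets of $\B$ and using (d), we see that $y$ is not a cluster point of $(x_i^j)_j$. Hence $x_i^j\to\infty$.

It remains to show that, given a pattern $p$ of length $k$ and a large disjoint family $\mathcal X\subseteq L^k$, there is an active stage $\xi$ with $p_\xi=p$ and $D_\xi\subseteq\mathcal X$. Passing to a large subfamily, assume that the ranks of all coordinates are bounded and that the cardinalities $N_i=|x_i|$ do not depend on $x\in\mathcal X$. List the elements of $x_1$, then those of $x_2$, and so on. This gives a tuple $\hat x\in\B^N$, where $N=N_1+\dots+N_k$. By (a), $Z=\{\hat x:x\in\mathcal X\}$ is a large disjoint family.

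Choose a small $D\subseteq\mathcal X$ such that $\hat D=\{\hat x:x\in D\}$ is dense in $Z$. By K\"onig's theorem the cofinality of $\kappa$ exceeds $\mu$. So there is $\xi<\kappa$ with $(D_\xi,p_\xi)=(D,p)$ and $D\subseteq L_\xi^k$. Lemma \ref{perfect} gives an injective tuple $w\in\overline Z$ with no coordinate in $A_\xi$. Then $w\notin\hat D$, so $w=\lim_j\hat x^j$ for some distinct $x^j\in D$. Cutting $w$ into consecutive blocks of lengths $N_1,\dots,N_k$ gives sets $w_1,\dots,w_k$ which show that $\xi$ is active.
\end{proof}

Until the end of the proof of Corollary \ref{main3}, $L$ is a $\mu$-collapsed space.

\begin{proposition}\label{derived}
If $F\subseteq L$ is closed and large, then $F^{(1)}$ is large. Moreover, $L$ is not metrizable.
\end{proposition}
\begin{proof}
Definition \ref{collapsed} with $k=r=1$ shows that $L$ has no large closed discrete subset. If $F^{(1)}$ were contained in a small open set $C$, then $F\setminus C$ would be such a subset. A metrizable space without large closed discrete subsets has weight at most $\mu$. If it is also locally countable, then it is small.
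\end{proof}

We turn to operators $T:C_0(L^n,X)\to C_0(L,Y)$, where $n\ge1$ and $\dens X\le\mu$. For $t\in K$ and $\phi\in Y^*$, let $\nu_{t,\phi}\in\ell_1(L^n,X^*)$ represent the functional $f\mapsto\phi(Tf(t))$. Thus $\nu_{\infty,\phi}=0$.

Add a new symbol $*$ to $L$ and put $\Omega=L\cup\{*\}$. For $a\in\Omega$ and $b\in\Omega\cup\{\infty\}$ we define a linear contraction $Q_{a\to b}$ of $\ell_1(\Omega^n,X^*)$. It moves the mass at a tuple $s$ to the tuple obtained from $s$ by replacing every occurrence of $a$ with $b$. The mass is discarded if the new tuple contains $\infty$.

\begin{proposition}\label{key}
There is a small set $C\subseteq L$ such that
\[Q_{t\to u}\,\nu_{t,\phi}=Q_{t\to u}\,\nu_{u,\phi}\qquad(t\in L\setminus C,\ u\in K\setminus C,\ \phi\in Y^*).\]
\end{proposition}
\begin{proof}
We may assume that $X=\R$. Indeed, the general case follows by applying this one to the operators $g\mapsto T(g\otimes x)$, for $x$ in a small dense subset of $X$, and taking the union of the resulting sets.

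Suppose that no small set works. For $\xi<\mu^+$ choose recursively $t_\xi\in L$, $u_\xi\in K\setminus\{t_\xi\}$ and $\phi_\xi$ in the unit ball of $Y^*$, so that the sets $\{t_\xi,u_\xi\}\cap L$ are pairwise disjoint and
\[Q_\xi\gamma_\xi\ne0,\quad\text{where }\ Q_\xi=Q_{t_\xi\to u_\xi},\quad\gamma_\xi=\nu_{t_\xi,\phi_\xi}-\nu_{u_\xi,\phi_\xi}.\]
We pass several times to a large set of indices. First, we may assume that $\|Q_\xi\gamma_\xi\|>3\epsilon$ for a fixed $\epsilon>0$, and that either all or none of the $u_\xi$ equal $\infty$. Choose a finite set $G_\xi\subseteq L$ containing $\{t_\xi,u_\xi\}\cap L$, and a rational-valued $\gamma'_\xi$ supported on $G_\xi^n$, with $\|\gamma_\xi-\gamma'_\xi\|<\epsilon$.

By the $\Delta$-system lemma we may assume that the sets $G_\xi$ have a common cardinality $l$ and form a $\Delta$-system with root $G$. Fix a countable open set $U\supseteq G$. After discarding countably many indices, we have $t_\xi,u_\xi\notin G$ and $(G_\xi\setminus G)\cap U=\emptyset$. Enumerate $G_\xi$ as $x_1^\xi,\dots,x_l^\xi$ in such a way that $x_1^\xi=t_\xi$, that $x_2^\xi=u_\xi$ if $u_\xi\ne\infty$, and that $x^\xi_{k+1},\dots,x^\xi_l$ is a fixed enumeration of $G$. There are only countably many finite arrays of rationals, so we may finally assume that
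\[\gamma'_\xi=\sum_{a:[n]\to[l]}c_a\,\delta_{x^\xi\circ a}\]
with coefficients $c_a$ independent of $\xi$.

Apply Definition \ref{collapsed} to the tuples $(x_1^\xi,\dots,x_k^\xi)$. Take $p(i)=i-1$ for $i\ge2$, and take $p(1)=0$ if $u_\xi=\infty$ and $p(1)=1$ otherwise. We obtain indices $\xi_j$ for which all the limits $y_i=\lim_jx_i^{\xi_j}$, $i\in[l]$, exist in $K$. The points $y_2,\dots,y_l$ belong to $L$ and are distinct, since $y_i\notin U$ for $i\le k$. Furthermore $y_1=\infty$ in the first case and $y_1=y_2$ in the second. In both cases $t_{\xi_j}$ and $u_{\xi_j}$ tend to $y_1$. Hence, for every $f\in C_0(L^n)$,
\[|\gamma_{\xi_j}(f)|\le\|Tf(t_{\xi_j})-Tf(u_{\xi_j})\|\longrightarrow0.\]

On the other hand, $\gamma'_{\xi_j}$ converges weak$^*$ to $\gamma=\sum_ac_a\delta_{y\circ a}$, where terms with a coordinate $\infty$ are zero. So $\gamma$ is the weak$^*$ limit of $\gamma'_{\xi_j}-\gamma_{\xi_j}$, and $\|\gamma\|\le\epsilon$. But $\gamma$ is obtained from $Q_\xi\gamma'_\xi$ by the injective relabelling $x_i^\xi\mapsto y_i$, $2\le i\le l$. Therefore $\|\gamma\|=\|Q_\xi\gamma'_\xi\|>2\epsilon$, a contradiction.
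\end{proof}

\begin{proposition}\label{onevar}
Let $n\ge0$ and $\dens X\le\mu$, and let $T:C_0(L^n,X)\to C_0(L,Y)$ be an operator. There are unique operators $R_I:C_0(L^{[n]\setminus I},X)\to Y$, for $\emptyset\ne I\subseteq[n]$, such that, for some small set $C$,
\begin{equation}\label{onevareq}
Tf(u)=\sum_{I\ne\emptyset}R_I(f(u_I,\cdot))\qquad(f\in C_0(L^n,X),\ u\in L\setminus C).
\end{equation}
\end{proposition}
\begin{proof}
Uniqueness follows from Proposition \ref{coeff} with $Y_0=\{0\}$. For $n=0$ the sum is empty, and Proposition \ref{smallop} applies. Let $n\ge1$, take $C$ from Proposition \ref{key}, and fix distinct points $u_j\in L\setminus C$, $j\in\N$.

Fix $\phi\in Y^*$, and write $\nu_t=\nu_{t,\phi}$ and $\rho_t=Q_{t\to*}\nu_t$ for $t\in L$. Let $N(u)$ be the countable set of all coordinates of tuples in the support of $\nu_u$. If $t,u\in L\setminus C$ and $t\notin N(u)$, then
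\begin{equation}\label{subst}
Q_{*\to u}\rho_t=Q_{t\to u}\nu_t=Q_{t\to u}\nu_u=\nu_u.
\end{equation}
For any $\rho\in\ell_1(\Omega^n,X^*)$ we have
\[\|Q_{u_j\to*}Q_{*\to u_j}\rho-\rho\|\le2\sum\{\|\rho(s)\|:u_j\in\ran s\}\longrightarrow0,\]
because each tuple contains at most $n$ of the points $u_j$. Together with \eqref{subst}, this shows that $\rho_{u_j}\to\rho_t$ whenever $t\notin C\cup\bigcup_jN(u_j)$. Consequently the limit
\[\rho^\phi=\lim_jQ_{u_j\to*}\,\nu_{u_j,\phi}\]
exists, and it equals $\rho_t$ for all $t$ outside a small set. It depends linearly on $\phi$, and $\|\rho^\phi\|\le\|T\|\|\phi\|$. Given $u\in L\setminus C$, use \eqref{subst} with such a $t$ outside $N(u)$ to get
\begin{equation}\label{generic}
\nu_{u,\phi}=Q_{*\to u}\,\rho^\phi.
\end{equation}

Proposition \ref{key} also gives $Q_{u_j\to\infty}\nu_{u_j,\phi}=0$. This says that $\nu_{u_j,\phi}$ is supported on tuples containing $u_j$. Hence $\rho^\phi$ is supported on tuples containing $*$. For $\emptyset\neq I\subseteq[n]$, let $\rho_I^\phi\in\ell_1(L^{[n]\setminus I},X^*)$ be its restriction to the tuples having $*$ exactly in the positions $I$. Define
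\[R_I:C_0(L^{[n]\setminus I},X)\to Y^{**},\qquad(R_Ih)(\phi)=\rho_I^\phi(h).\]
Then \eqref{generic} says that \eqref{onevareq} holds in $Y^{**}$. By Proposition \ref{coeff}, applied to the subspace $Y$ of $Y^{**}$, every $R_I$ takes its values in $Y$.
\end{proof}

Since $Y$ is arbitrary in Proposition \ref{onevar}, it can absorb further copies of $L$. This is what allows an induction on $m$.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $L$ be the space from Theorem \ref{existence}. By Proposition \ref{derived} it is non-metrizable and has height exactly $\omega$. We prove existence and uniqueness of the representation by induction on $m$, simultaneously for all $n$ and $Y$. For $m=0$ the only $\sigma$ is the empty map, and $S_\sigma=T$.

Assume the result for $m$, and write the points of $L^{m+1}$ as $(t,u)\in L^m\times L$. A map $\sigma\in\Sigma(n,m+1)$ corresponds to a pair $(I,\tau)$, where $I=\sigma^{-1}(m+1)$ and $\tau$ is a partial map from $[n]\setminus I$ to $[m]$. Computing $D_\tau$ within $[n]\setminus I$, we have $D_\sigma=D_\tau$. Also $E_\sigma=E_\tau$ if $I\ne\emptyset$, and $E_\sigma=E_\tau\cup\{m+1\}$ if $I=\emptyset$.

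Let $T:C_0(L^n,X)\to C_0(L^{m+1},Y)$. Proposition \ref{onevar}, with $C_0(L^m,Y)$ in place of $Y$, gives a small open set $C$ and a decomposition
\begin{equation}\label{step}
Tf(t,u)=\sum_{I\ne\emptyset}R_I(f(u_I,\cdot))(t)+(R_\emptyset f)(t)(u),
\end{equation}
where $R_I:C_0(L^{[n]\setminus I},X)\to C_0(L^m,Y)$ for $I\ne\emptyset$, and
\[R_\emptyset:C_0(L^n,X)\to C_0(L^m,C_0(C,Y)).\]
The inductive hypothesis applies to each of these operators, so $R_I=\sum_\tau[\tau,S_{I,\tau}]$ with small $S_{I,\tau}$. For $\sigma=(I,\tau)$ let $S_\sigma$ be $S_{I,\tau}$, viewed as an operator into $C_0(L^{E_\sigma},Y)$. It is small; for $I=\emptyset$ we use here that $C$ is small. Now \eqref{step} reads $T=\sum_\sigma[\sigma,S_\sigma]$.

For uniqueness, suppose that $\sum_\sigma[\sigma,S_\sigma]=0$ with all $S_\sigma$ small. Grouping the terms according to $I$ gives \eqref{step} with $T=0$, $R_I=\sum_\tau[\tau,S_{I,\tau}]$ and a suitable small open $C$. By the uniqueness in Proposition \ref{onevar}, $R_I=0$ for $I\ne\emptyset$, and then $R_\emptyset=0$ too. By the inductive hypothesis all $S_{I,\tau}$ vanish.

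This proves Theorem \ref{main2}. Theorem \ref{main1} is its case $\mu=\omega$, $n=m=1$, combined with Proposition \ref{smallop}.
\end{proof}

\begin{proposition}\label{leading}
Let $T:C_0(L^n,X)\to C_0(L^m,Y)$ be an operator, where $X$ and $Y$ have density at most $\mu$.
\begin{itemize}
\item[(1)] If $n<m$, then $T$ is marginal.
\item[(2)] If $n=m$, there is a unique permutation operator $\widehat T$ such that $T-\widehat T$ is marginal. The assignment $T\mapsto\widehat T$ preserves compositions and identities.
\item[(3)] If $n=m\ge1$ and $T$ is marginal, there are a small open set $C$ and operators $T_1,\dots,T_n$ with sum $T$ such that $T_jf(t)=0$ whenever $t_j\notin C$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $T=\sum_\sigma[\sigma,S_\sigma]$, and let $C$ be a small open set witnessing that all $S_\sigma$ are small. If $j\in E_\sigma$ and $t_j\notin C$, then $([\sigma,S_\sigma]f)(t)=0$. For $n<m$ every $E_\sigma$ is nonempty, which gives (1). For $n=m$ the terms with $E_\sigma=\emptyset$ add up to a permutation operator, and (2) follows from Proposition \ref{permop}. In (3) this permutation operator is zero, and we let $T_j$ be the sum of the terms with $\min E_\sigma=j$.
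\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Since $C_0(L)$ has a complemented copy of $c_0$, we have $C(K)\sim C_0(L)\oplus\R\sim C_0(L)$. Taking injective tensor products gives $C(K^n,X)\sim C_0(L^n,X)$.

Let $T:C_0(L^n,X)\to C_0(L^m,Y)$ be an isomorphism. Neither $T$ nor $T^{-1}$ is marginal, so $n=m$ by Proposition \ref{leading}(1). Let $R(T):X\to Y$ be the sum of the coefficients $R_\pi$ of $\widehat T$. By Proposition \ref{leading}(2) and \eqref{product}, $R(T^{-1})$ is the inverse of $R(T)$. Hence $X\sim Y$. The converse is clear, and the last assertion is the case $X=C(M_1)$, $Y=C(M_2)$.
\end{proof}

We finish the section with the limitations announced in the introduction.

\begin{proposition}\label{bound}
Let $L$ be any scattered locally compact space. If every operator on $C_0(L)$ is a multiple of the identity plus an operator whose range has density at most $\mu$, then $|L|\le2^\mu$.
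\end{proposition}
\begin{proof}
Recall that $\dens C_0(U)=|U|$ for infinite scattered locally compact $U$. Applying the hypothesis to multiplication by $\chi_U$, we see that each clopen $U\subseteq L$ is small or has small complement. Since $K$ is zero-dimensional, there is $q\in K$ such that all other points of $K$ have small neighborhoods. The hyperplanes $C_0(L)$ and $C_0(K\setminus\{q\})$ of $C(K)$ are isomorphic, so we may assume that $q=\infty$.

Now each point of $L$ has character at most $\mu$, and therefore $|\overline A|\le|A|^\mu$ for $A\subseteq L$. If $|L|>2^\mu$, we can construct an increasing chain of open sets $U_\xi$, $\xi<\mu^+$, of cardinality $2^\mu$, with $\overline{U_\xi}\subseteq U_{\xi+1}$. Its union is open, and it is closed by the bound on the character. Both this union and its complement are large, a contradiction.
\end{proof}

\begin{remark}\label{limits}
Let $L$ be any large scattered locally compact space. Choose distinct points $t_\xi\in L$, $\xi<\mu^+$, with compact open neighborhoods $U_\xi$. An operator $v=(v_\xi):C_0(L,X)\to c_0(\mu^+)$ gives rise to the operator
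\[T:C_0(L,X)\to C_0(L,c_0(\mu^+)),\qquad Tf(t)=\bigl(v_\xi(f)\chi_{U_\xi}(t)\bigr)_{\xi<\mu^+}.\]
Suppose that $T=R_L+S$ with $S$ small. Then, for all $\xi$ outside a small set,
\[v_\xi(f)=R(f(t_\xi))(\xi)\qquad(f\in C_0(L,X)).\]
This is impossible for $X=c_0(\mu^+)$ and $v(f)=f(t_0)$. So Theorem \ref{main2} does not extend to $\dens X=\mu^+$.

Now take $\mu=\omega$ and $X=\R$. Since $R(1)$ has countable support, all but countably many $v_\xi$ vanish. Hence, if $L$ satisfies Theorem \ref{main1}, every operator $C_0(L)\to c_0(\omega_1)$ has separable range. This fails for the space of \cite{KL}, which has an uncountable closed discrete subset. Under Martin's Maximum it also fails whenever $|L|=\omega_1$. Indeed, under that axiom every Banach space of density $\omega_1$ admits an operator into $c_0(\omega_1)$ with nonseparable range, by a theorem of Todorcevic \cite{Tod}; see \cite[Section 1]{CK}.
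\end{remark}

\section{The geometry of $C_0(L^n,X)$}\label{geo}

In this section $\mu=\omega$ and $L$ is the space from Theorem \ref{existence}. The argument of \cite{C1} encloses each countable set in a countable clopen set. Our construction does not provide such sets, so we use factorizations and Pe{\l}czy\'nski's decomposition method instead.

By the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem 8.6.10]{Se}, a countable compact space whose $\omega$-th derivative is a singleton is homeomorphic to $[0,\omega^\omega]$. Hence every countable locally compact space of height $\omega$ is homeomorphic to $\omega^\omega$. This applies to $\omega^\omega\times\{0,1\}$ and to $\omega^\omega\times\omega^\omega$. Writing $\widetilde V=C_0(\omega^\omega,V)$ for a Banach space $V$, we therefore have
\begin{equation}\label{absorb}
\widetilde V\oplus\widetilde V\sim\widetilde V\sim C_0(\omega^\omega,\widetilde V).
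\end{equation}
These isomorphisms commute with the pointwise action of operators on $V$.

\begin{proposition}\label{copy}
For every countable $C\subseteq L$ there is a set $H\subseteq L\setminus C$, closed in $L$ and homeomorphic to $\omega^\omega$. Every countable open set $G\supseteq H$ is also homeomorphic to $\omega^\omega$, and for every Banach space $V$ there is an operator $J:C_0(H,V)\to C_0(G,V)$ with $(Jh)|_H=h$ for all $h$.
\end{proposition}
\begin{proof}
We may assume that $C$ is open. Put $F=L\setminus C$. By Proposition \ref{derived} we can choose $x_k\in F^{(2k)}$ for each $k\in\N$. Let $U_k$ be a compact open neighborhood of $x_k$, and let $H_k=U_k\cap F^{(k)}$. Then $H_k$ is compact and $x_k\in H_k^{(k)}$. The closed sets $F^{(k)}$ decrease to $\emptyset$, so the family $(H_k)$ is locally finite. Thus $H=\bigcup_kH_k$ is closed and countable. Any subspace of $L$ containing $H$ has height $\omega$, so both $H$ and $G$ are homeomorphic to $\omega^\omega$.

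The set $H\cup\{\infty\}$ is closed in the one-point compactification of $G$, which is metrizable and zero-dimensional. Hence there is a retraction $r$ of that compactification onto $H\cup\{\infty\}$, see \cite[Theorem 7.3]{Kech}. Put $Jh=h\circ r$.
\end{proof}

In particular, the set $C$ in Proposition \ref{leading}(3) can be enlarged so as to be homeomorphic to $\omega^\omega$.

A \emph{$k$-module} is a separable Banach space $V$ on which $\Sym_k$ acts by operators. The group then acts on $C_0(L^k,V)$ by $(\pi f)(t)=\pi(f(t\circ\pi))$. Let $F_k(V)$ be the subspace of invariant functions. It is the range of the projection
\[\Pi_k=\frac1{k!}\sum_{\pi\in\Sym_k}\pi.\]
For $k\ge1$ we identify $\Sym_{k-1}$ with the stabilizer of $k$, and regard $\widetilde V$ as a $(k-1)$-module under the pointwise action. By \eqref{absorb}, $F_{k-1}(\widetilde V)$ is isomorphic to its square.

\begin{proposition}\label{factor}
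Let $V$ be a $k$-module, $k\ge1$. Every marginal operator $S:F_k(V)\to F_k(V)$ factors through $F_{k-1}(\widetilde V)$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{leading}(3) to the marginal operator $S\Pi_k$ on $C_0(L^k,V)$. We get $S\Pi_k=T_1+\dots+T_k$, with $C$ homeomorphic to $\omega^\omega$. Let $\tau_j$ be the transposition of $j$ and $k$, with $\tau_k$ the identity. Then $\tau_jT_j$ takes its values in $C_0(L^{k-1}\times C,V)$. Hence $\Pi_{k-1}\sum_j\tau_jT_j$ takes its values in $F_{k-1}(C_0(C,V))$, which is isomorphic to $F_{k-1}(\widetilde V)$. Since $\Pi_k\pi=\Pi_k$ for all $\pi\in\Sym_k$,
\[\Pi_k\Bigl(\Pi_{k-1}\sum_j\tau_jT_j\Bigr)=\Pi_kS\Pi_k=S\Pi_k.\]
Restricting to $F_k(V)$ gives the factorization.
\end{proof}

\begin{proposition}\label{lift}
Let $V$ be a $k$-module and $E$ a Banach space. Suppose that $a:F_k(V)\to E$ and $b:E\to F_k(V)$ are operators such that $\Id-ba$ is marginal. Then $F_k(V)$ is isomorphic to a complemented subspace of $E$. If $k\ge1$, then also $E\sim E\oplus F_{k-1}(\widetilde V)$.
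\end{proposition}
\begin{proof}
We use induction on $k$. For $k=0$ the hypothesis says that $ba=\Id$. Let $k\ge1$, let $C$ witness that $\Id-ba$ is marginal, and take $H$, $G$ and $J$ from Proposition \ref{copy}. Put
\[W=F_{k-1}(C_0(H,V))\sim F_{k-1}(\widetilde V).\]
Its elements are the $\Sym_{k-1}$-invariant functions in $C_0(L^{k-1}\times H,V)$. Let $q:F_k(V)\to W$ be the restriction operator. Define $e:W\to F_k(V)$ by $ew=k\,\Pi_k(Jw)$, where $J$ acts in the last variable.

Let $t\in(L\setminus(C\cup G))^{k-1}\times H$. If $\pi(k)\ne k$, the last coordinate of $t\circ\pi$ is outside $G$, so $(\pi Jw)(t)=0$. If $\pi(k)=k$, then $(\pi Jw)(t)=w(t)$ by the invariance of $w$. Hence $(ew)(t)=w(t)$. Since $t\in(L\setminus C)^k$, we also have $(baew)(t)=(ew)(t)$. Thus $\Id_W-(qb)(ae)$ is marginal.

By the inductive hypothesis, $W$ is isomorphic to a complemented subspace of $E$. As $W\sim W\oplus W$, we get $E\sim E\oplus W$. By Proposition \ref{factor}, $\Id-ba$ factors through $W$. So the identity of $F_k(V)$ factors through $E\oplus W\sim E$, which completes the induction.
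\end{proof}

For separable $X$, make $X^{\Sym_n}$ an $n$-module by $(\pi v)(\tau)=v(\pi^{-1}\tau)$. The formula
\begin{equation}\label{Phi}
(\Phi f)(t)(\tau)=f(t\circ\tau)
\end{equation}
defines an isomorphism $\Phi$ of $C_0(L^n,X)$ onto $F_n(X^{\Sym_n})$. Its inverse is evaluation at the identity permutation.

\begin{proposition}\label{peel}
Let $n\ge1$, let $X$ be separable, and let $E$ be complemented in $C_0(L^n,X)$. Then $E\sim F_n(V)\oplus E'$, where $V$ is the range of a projection on $X^{\Sym_n}$ commuting with $\Sym_n$, and $E'$ is complemented in $C_0(L^{n-1},\widetilde X)$.
\end{proposition}
\begin{proof}
Put $Z=C_0(L^{n-1},\widetilde X)$, so that $Z\sim Z\oplus Z$. Let $P$ be a projection onto $E$. By Proposition \ref{leading}, $\widehat P$ is a projection, and $S=P-\widehat P$ is marginal and factors through $Z^n\sim Z$.

Let $R_\pi$ be the coefficients of $\widehat P$, and define $p$ on $X^{\Sym_n}$ by $(pv)(\tau)=\sum_\pi R_\pi(v(\tau\pi))$. Then $p$ commutes with $\Sym_n$, and $(\Phi\widehat Pf)(t)=p(\Phi f(t))$. At an injective $t$ the value $\Phi f(t)$ is arbitrary, so $p$ is a projection. If $V$ is its range, then $\Phi$ maps the range $F$ of $\widehat P$ onto $F_n(V)$. Note that $f$ vanishes on $(L\setminus C)^n$ if and only if $\Phi f$ does.

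Let $a=P|_F:F\to E$ and $b=\widehat P|_E:E\to F$. Then
\[\Id_F-ba=-\widehat PS|_F,\qquad\Id_E-ab=PS|_E.\]
The first operator is marginal and the second factors through $Z$. Put $W=F_{n-1}(\widetilde V)$. Proposition \ref{lift} gives $E\sim E\oplus W$. Proposition \ref{factor} gives operators $c:F\to W$ and $d:W\to F$ with $ba+dc=\Id_F$. Thus $(x,w)\mapsto bx+dw$ is a left inverse of $(a,c):F\to E\oplus W$. It follows that $E\oplus W\sim F\oplus E'$, where $E'$ is the range of the projection
\[\begin{pmatrix}\Id_E-ab&-ad\\-cb&\Id_W-cd\end{pmatrix}.\]
The space $W$ is complemented in $C_0(L^{n-1},\widetilde V)$, hence in $Z^{n!}\sim Z$. So all four entries factor through $Z$, and the projection factors through $Z^4\sim Z$. Therefore $E'$ is isomorphic to a complemented subspace of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The representations $\varrho_\lambda$, $\lambda\vdash k$, identify the group algebra $\R[\Sym_k]$ with the product of the matrix algebras $M_{d_\lambda}(\R)$, see \cite[Lecture 4]{FH}. Let $e_{ij}^\lambda$ be the matrix units. For a $k$-module $V$, the map $(v_i^\lambda)\mapsto\sum_{\lambda,i}e_{i1}^\lambda v_i^\lambda$ is a module isomorphism of $\bigoplus_\lambda(e_{11}^\lambda V)^{d_\lambda}$ onto $V$, where $\Sym_k$ acts on the summand indexed by $\lambda$ through $\varrho_\lambda$. Hence
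\begin{equation}\label{isotypic}
F_k(V)\sim\bigoplus_{\lambda\vdash k}C_\lambda(L,e_{11}^\lambda V).
\end{equation}
For $V=X^{\Sym_k}=\R[\Sym_k]\otimes X$ we have $e_{11}^\lambda V\sim X^{d_\lambda}$. So, by \eqref{Phi},
\begin{equation}\label{full}
C_0(L^k,X)\sim\bigoplus_{\lambda\vdash k}C_\lambda(L,X^{d_\lambda}).
\end{equation}

We prove by induction on $n$, for all separable $X$, that every complemented subspace $E$ of $C_0(L^n,X)$ has the stated form. The case $n=0$ is trivial. For $n\ge1$ write $E\sim F_n(V)\oplus E'$ as in Proposition \ref{peel}. The projection onto $V$ commutes with $e_{11}^\lambda$, so $e_{11}^\lambda V$ is complemented in $e_{11}^\lambda X^{\Sym_n}\sim X^{d_\lambda}$. Thus \eqref{isotypic} supplies the summands with $k=n$. The inductive hypothesis, applied to $E'$ and $\widetilde X$, supplies those with $k<n$. Their coefficient spaces are complemented in $\widetilde X^{d_\lambda}$ or in $C_0(\omega^\omega,\widetilde X)$, and both spaces are isomorphic to $\widetilde X$ by \eqref{absorb}.

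For the converse we may again assume $n\ge1$. By Proposition \ref{copy}, $Z=C_0(L^{n-1},\widetilde X)$ is isomorphic to a complemented subspace of $C_0(L^n,X)$. Since $Z\sim Z\oplus Z$, it follows that
\[C_0(L^n,X)\sim C_0(L^n,X)\oplus Z^n.\]
By \eqref{full}, the sum of the terms with $k=n$ is isomorphic to a complemented subspace of $C_0(L^n,X)$. Likewise, for each $k<n$, the sum of the terms with $\lambda\vdash k$ is isomorphic to a complemented subspace of $C_0(L^k,\widetilde X)$, and hence of $Z$. So the whole sum is isomorphic to a complemented subspace of $C_0(L^n,X)$.
\end{proof}

\end{document}
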